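# Elementary proofs for the stepwise semiparametric estimator of pair-copula constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two theorems of Hobæk Haff (2013) on the stepwise semiparametric (SSP) estimator: that it is consistent and asymptotically normal, and that it attains the semiparametric information bound when the copula is Gaussian. For the first, the conditional variance of a single rank replaces weighted empirical process theory. For the second, a one-line inequality for the likelihood equation of a Gaussian pair-copula reduces the problem to normal scores. This places the estimator within $O_P(\log n/n)$ of the maximum likelihood estimator based on the latent normal sample, with no calculation of covariance matrices or efficient scores. Both proofs apply to every regular vine.

## 1. Introduction

Bivariate copula families are plentiful, and a pair-copula construction (PCC) assembles them into a model of any dimension (Joe [9], Bedford and Cooke [2]). Its parameters are usually fitted one level at a time from the ranks of the data, as suggested by Aas et al. [1]. Hobæk Haff [7] proved two theorems about this stepwise semiparametric (SSP) estimator. Her Theorem 1 gives consistency and asymptotic normality, and her Theorem 2 gives efficiency for the Gaussian copula. Our purpose is to prove both from textbook probability.

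In [7], the first theorem is obtained by quoting Tsukahara [14]. That work, like Genest et al. [5], rests on the theory of rank statistics going back to Ruymgaart et al. [11], where observations near the boundary are controlled by a weighted supremum of the empirical process. Berghaus et al. [3] treat rank statistics through the weighted empirical copula process, and Gauss and Nagler [4] study SSP estimation in growing dimension. We keep the classical mean value expansion and the separation of centre from boundary. We then bound each boundary term in expectation, for which the variance of a binomial variable suffices.

The second theorem is proved in [7] by induction on the dimension. That proof uses the first theorem, explicit covariance matrices in dimension three, a comparison of block matrices, and the efficiency of the full pseudo-likelihood estimator (Klaassen and Wellner [10]; see also Segers et al. [12]). We need none of these. The SSP estimator depends only on the second moment matrix of the normal scores, and it would return the partial correlations of this matrix exactly if the diagonal were one. The diagonal is $1+O(\log n/n)$, and the vine recursion magnifies this error by at most a constant.

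Several ingredients of the latter argument have appeared before. The equivalence with normal scores in dimension two, and the use of normal margins as a least favourable submodel, are found in [10]. Griesbauer et al. [6] show that stepwise minimisation of the Kullback–Leibler divergence recovers a Gaussian distribution, which is essentially the error-free case of our Lemma 3. Zhao [16] compares normal scores with the latent sample, and the regression argument in our Lemma 4 appears there. His sharper bound uses Gaussian concentration and a theorem of Bobkov and Ledoux, whereas ours uses the variance of a uniform order statistic.

Section 2 contains two lemmas on ranks. The theorems are presented in Section 3 and illustrated in Section 4, and Section 5 concludes. The efficiency proof occupies the Appendix, and uses only Lemma 1 from Section 2.

We work with independent observations $\mathbf X_1,\dots,\mathbf X_n$ from an absolutely continuous $d$-variate distribution with strictly increasing margins $F_1,\dots,F_d$. Its copula $C$ is a simplified PCC on a regular vine, and the true parameter $\theta_0$ is an interior point of the parameter set. Put
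$$
U_{ik}=F_i(X_{ik}),\qquad \hat U_{ik}=\frac1{n+1}\sum_{l=1}^n I(U_{il}\le U_{ik}),
$$
and let $\mathbf U$ denote a generic vector with distribution $C$. Write $\theta=(\theta_1,\dots,\theta_{d-1})$ according to level, and let $\ell_j(\mathbf u;\theta_1,\dots,\theta_j)$ be the sum of the log pair-copula densities at level $j$. For $j=1,\dots,d-1$ in turn, the SSP procedure maximises $\sum_k\ell_j(\hat{\mathbf U}_k;\hat\theta_1,\dots,\hat\theta_{j-1},\theta_j)$ over $\theta_j$. As in [7], we study it through the equations
$$
\Psi_n(\theta):=\frac1n\sum_{k=1}^n\phi(\hat{\mathbf U}_k;\theta)=0,\qquad \phi=\Big(\frac{\partial\ell_j}{\partial\theta_j}\Big)_{j=1}^{d-1}. \tag{1}
$$
Throughout, $|\cdot|$ is the Euclidean norm, $\partial_i=\partial/\partial u_i$, $\dot\phi=\partial\phi/\partial\theta^T$, and
$$
\delta(u)=\min(u,1-u),\qquad p_m=\frac m{n+1}.
$$

## 2. Multivariate rank statistics

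### 2.1. Pseudo-observations

For $M>1$, let $\Omega_M$ be the event that
$$
M^{-1}\le\delta(\hat U_{ik})/\delta(U_{ik})\le M\qquad\text{for all } i\le d,\ k\le n.
$$
The following is a form of the classical linear bounds for the empirical distribution function (Shorack and Wellner [13]).

**Lemma 1.** *As $M\to\infty$, $\inf_nP(\Omega_M)\to1$.*

*Proof.* The order statistics $U_{(m)}$ of one margin are jointly distributed as $\Gamma_m/\Gamma_{n+1}$, where the $\Gamma_m$ are partial sums of independent standard exponentials. By the strong law,
$$
\Lambda=\frac{\sup_{m\ge1}\Gamma_m/m}{\inf_{m\ge1}\Gamma_m/m}<\infty\qquad\text{almost surely}.
$$
In this representation, all the ratios $U_{(m)}/p_m$ lie in $[1/\Lambda,\Lambda]$. The ratios $(1-U_{(m)})/(1-p_m)$ are handled by symmetry. Hence $P(\Omega_M^c)\le2d\,P(\Lambda>M)$. ∎

### 2.2. Linearisation

Call a measurable function $G\ge0$ on $(0,1)^d$ *reproducing* if for each $M>1$ there is a constant $c_M$ such that
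$$
G(\mathbf v)\le c_MG(\mathbf u)\qquad\text{whenever }\delta(v_i)\ge\delta(u_i)/M\text{ for all }i.
$$
The products of reproducing u-shaped functions used in [7, 14] have this property, and so do finite sums of them. Since $\delta$ is concave, on $\Omega_M$ we have $G\le c_MG(\mathbf U_k)$ along the whole segment from $\mathbf U_k$ to $\hat{\mathbf U}_k$.

**Lemma 2.** *Let $g$ be continuously differentiable on $(0,1)^d$, with*
$$
|\partial_ig|\le G_i,\qquad G_i\text{ reproducing},\qquad \mathrm E\big[\delta(U_i)^{1/2}G_i(\mathbf U)\big]<\infty \tag{2}
$$
*for $i=1,\dots,d$. Define*
$$
W_i(x)=\int\partial_ig(\mathbf u)\{I(x\le u_i)-u_i\}\,dC(\mathbf u). \tag{3}
$$
*Then $W_i(U_i)$ has mean zero and finite variance, and*
$$
\frac1{\sqrt n}\sum_{k=1}^n\{g(\hat{\mathbf U}_k)-g(\mathbf U_k)\}=\frac1{\sqrt n}\sum_{k=1}^n\sum_{i=1}^dW_i(U_{ik})+o_P(1).
$$

*Proof.* We may take $g$ real-valued. The left-hand side equals $\sum_in^{-1}\sum_k\gamma_{ik}D_{ik}$, where $\gamma_{ik}$ is the average of $\partial_ig$ over the segment from $\mathbf U_k$ to $\hat{\mathbf U}_k$, and
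$$
D_{ik}=\sqrt n(\hat U_{ik}-U_{ik})=\frac{\sqrt n}{n+1}\Big[\sum_{l\ne k}\{I(U_{il}\le U_{ik})-U_{ik}\}+1-2U_{ik}\Big].
$$
Given $\mathbf U_k$, the sum over $l$ is a centred binomial variable. Thus
$$
\mathrm E(D_{ik}^2\mid\mathbf U_k)\le\delta(U_{ik})+\frac1{n+1}\le1. \tag{4}
$$
Fix $i$ and a compact set $A\subset(0,1)^d$, and put $\tau(A)=\mathrm E[\delta(U_i)^{1/2}G_i(\mathbf U);\,\mathbf U\notin A]$. By (2), $\tau(A)$ is arbitrarily small for large $A$.

*Terms with $\mathbf U_k\notin A$.* On $\Omega_M$ we have $|\gamma_{ik}|\le c_MG_i(\mathbf U_k)$ and $1/(n+1)\le M\delta(U_{ik})$. The last inequality involves only $\mathbf U_k$. In the $k$th term below, we enlarge $\Omega_M$ to the event that it holds, condition on $\mathbf U_k$ and apply (4). This gives
$$
\mathrm E\Big[\frac1n\sum_{k:\,\mathbf U_k\notin A}G_i(\mathbf U_k)|D_{ik}|;\ \Omega_M\Big]\le(1+M)^{1/2}\tau(A). \tag{5}
$$

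*Terms with $\mathbf U_k\in A$.* By the Glivenko–Cantelli theorem and continuity, $\gamma_{ik}-\partial_ig(\mathbf U_k)\to0$ uniformly over these $k$. Also, $n^{-1}\sum_k|D_{ik}|=O_P(1)$ by (4). Their contribution is therefore
$$
\frac1{\sqrt n(n+1)}\sum_{k\ne l}\kappa(\mathbf U_k,U_{il})+o_P(1),\qquad 
\kappa(\mathbf u,x)=I(\mathbf u\in A)\,\partial_ig(\mathbf u)\{I(x\le u_i)-u_i\}.
$$
Following Hoeffding [8], set $W_i^A(x)=\mathrm E\,\kappa(\mathbf U,x)$. The variables $\kappa(\mathbf U_k,U_{il})-W_i^A(U_{il})$ are bounded, and have mean zero given either $\mathbf U_k$ or $\mathbf U_l$. Two of them are uncorrelated unless their index sets $\{k,l\}$ coincide, so their sum is $O_P(n)$. The contribution thus equals $n^{-1/2}\sum_lW_i^A(U_{il})+o_P(1)$.

Finally, $I(U_i\le u)-u$ has mean zero and variance at most $\delta(u)$. By Minkowski's integral inequality and Fubini's theorem, $(W_i-W_i^A)(U_i)$ is well defined, with mean zero and standard deviation at most $\tau(A)$. The same then holds for $n^{-1/2}\sum_l(W_i-W_i^A)(U_{il})$. Taking $A=\varnothing$ proves the first assertion. For the second, choose $M$ by Lemma 1, then choose $A$ large, and let $n\to\infty$. ∎

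## 3. The stepwise semiparametric estimator

### 3.1. Asymptotic normality

**Condition 1.** The function $g=\phi(\cdot\,;\theta_0)$ is continuously differentiable and satisfies (2), and $\mathrm E|g(\mathbf U)|^2<\infty$.

This is implied by Condition 1 of [7]. There, $g$ has a square integrable bound, and each component of $\partial_ig$ is bounded by a reproducing product $G$ with $\mathrm E\{q(U_i)G(\mathbf U)\}^2<\infty$ and $\int_0^1q^{-2}<\infty$. The Cauchy–Schwarz inequality then gives $\mathrm EG(\mathbf U)<\infty$, which is more than (2) requires.

**Condition 2.** We have $\mathrm E\phi(\mathbf U;\theta_0)=0$. For $\theta$ in a ball $N$ around $\theta_0$, the derivative $\dot\phi$ exists, is continuous in $(\mathbf u,\theta)$, and satisfies $|\dot\phi(\mathbf u;\theta)|\le H(\mathbf u)$ with $\mathrm EH(\mathbf U)<\infty$. The matrix $\mathcal J=-\mathrm E\dot\phi(\mathbf U;\theta_0)$ is nonsingular. Moreover, at least one of the following holds:

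(a) for all $\theta\in N$, $\phi(\cdot\,;\theta)$ is continuously differentiable and satisfies (2) with the same $G_i$;

(b) $H$ is reproducing.

In [7], the remaining assumptions are cited as (A.2)–(A.5) of [14] and described as the usual likelihood conditions, imposed on $\phi$. Condition 2 is our explicit version of that description, and is not a transcription of [14]. Its last clause is there because an integrable bound alone says nothing about values on the grid of pseudo-observations. Case (a) holds when the bounding functions in Condition 1 of [7] are common to nearby parameter values. Case (b) allows them to vary freely with $\theta$.

With $g=\phi(\cdot\,;\theta_0)$ in (3), let $\mathbf W=\sum_iW_i(U_i)$ and
$$
\mathcal K=\mathrm E\,g(\mathbf U)g(\mathbf U)^T,\qquad 
\mathbf B=\operatorname{Var}\mathbf W+\mathrm E\{g(\mathbf U)\mathbf W^T+\mathbf Wg(\mathbf U)^T\}.
$$
These are the matrices of [7], since the centring in (3) changes $\mathbf W$ only by a constant.

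**Theorem 1.** *Under Conditions 1 and 2, there is a consistent sequence $\hat\theta^{\mathrm{SSP}}$ that solves (1) with probability tending to one. Every such sequence satisfies*
$$
\sqrt n(\hat\theta^{\mathrm{SSP}}-\theta_0)\xrightarrow{d}\mathcal N(0,\mathbf V^{\mathrm{SSP}}),\qquad 
\mathbf V^{\mathrm{SSP}}=\mathcal J^{-1}(\mathcal K+\mathbf B)(\mathcal J^{-1})^T.
$$

*Proof.* Lemma 2 and the central limit theorem give $\sqrt n\,\Psi_n(\theta_0)\xrightarrow{d}\mathcal N(0,\mathcal K+\mathbf B)$. We claim that for any $\varepsilon_n\to0$, uniformly in $|t|\le\varepsilon_n$,
$$
\Psi_n(\theta_0+t)-\Psi_n(\theta_0)=-\mathcal Jt+o_P(|t|+n^{-1/2}). \tag{6}
$$
Put $f_t=\phi(\cdot\,;\theta_0+t)-\phi(\cdot\,;\theta_0)$. By dominated convergence,
$$
\mathrm E\sup_{|t|\le\varepsilon_n}|\dot\phi(\mathbf U;\theta_0+t)-\dot\phi(\mathbf U;\theta_0)|\to0.
$$
The law of large numbers then gives $n^{-1}\sum_kf_t(\mathbf U_k)=-\mathcal Jt+o_P(|t|)$ uniformly.

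It remains to bound the average of $\Delta_k=f_t(\hat{\mathbf U}_k)-f_t(\mathbf U_k)$. For $\mathbf U_k$ in a compact set $A$, we have $\Delta_k=o_P(|t|)$ uniformly in $k$ and $t$, because $\dot\phi$ is uniformly continuous on compact sets. For the other $k$, on $\Omega_M$,
$$
|\Delta_k|\le2c_Mn^{-1/2}\sum_iG_i(\mathbf U_k)|D_{ik}|\quad\text{in case (a)},\qquad 
|\Delta_k|\le(1+c_M)H(\mathbf U_k)|t|\quad\text{in case (b)}.
$$
By (5) or the integrability of $H$, their contribution is an arbitrarily small multiple of $|t|+n^{-1/2}$, with probability arbitrarily close to one, once $M$ and then $A$ are large. This proves (6).

By (6), with probability tending to one the continuous map $t\mapsto t+\mathcal J^{-1}\Psi_n(\theta_0+t)$ sends the ball $|t|\le n^{-1/4}$ into itself. Brouwer's theorem provides a fixed point, and hence a consistent root. It can be chosen measurably, since the ranks take finitely many values.

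For any consistent sequence of roots, $\hat t=\hat\theta^{\mathrm{SSP}}-\theta_0$ satisfies $P(|\hat t|\le\varepsilon_n)\to1$ for some $\varepsilon_n\to0$. Thus (6) gives
$$
\mathcal J\hat t=\Psi_n(\theta_0)+o_P(|\hat t|+n^{-1/2}).
$$
It follows first that $\hat t=O_P(n^{-1/2})$, and then that $\sqrt n\,\hat t=\mathcal J^{-1}\sqrt n\,\Psi_n(\theta_0)+o_P(1)$. ∎

### 3.2. Gaussian copula

Now let $C$ be Gaussian, with an unrestricted positive definite correlation matrix $R$, whose true value is $R_0$. Every pair-copula is then Gaussian, and the parameter of the edge $e=(i,j\mid v)$ is the partial correlation $\theta_e(R)=\rho_{ij|v}$ (see [1, 2]). The vector $\theta(R)$ of these parameters is a smooth function of $R$.

Define the latent observations, the normal scores and their second moment matrices by
$$
Z_{ik}=\Phi^{-1}(U_{ik}),\qquad\hat Z_{ik}=\Phi^{-1}(\hat U_{ik}),\qquad 
T=\frac1n\sum_k\mathbf Z_k\mathbf Z_k^T,\qquad S=\frac1n\sum_k\hat{\mathbf Z}_k\hat{\mathbf Z}_k^T.
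$$
Let $\tilde R_{ij}=T_{ij}/(T_{ii}T_{jj})^{1/2}$. Then $\theta(\tilde R)$ is the maximum likelihood (ML) estimator from $\mathbf Z_1,\dots,\mathbf Z_n$ in the model $\mathcal N_d(0,\Sigma)$ with $\Sigma$ unknown. Denote its asymptotic covariance matrix by $\mathbf V^{\mathrm{ML}}$.

Recall that an estimator is *regular* if its centred and scaled limit law is unchanged under $n^{-1/2}$-perturbations along smooth parametric submodels. It is *semiparametrically efficient* if it is regular and attains the bound of the convolution theorem when the margins are unknown.

**Theorem 2.** *For the Gaussian copula on any regular vine, the levelwise maximisers exist with probability tending to one. They, and any other solution of (1), satisfy*
$$
\hat\theta^{\mathrm{SSP}}=\theta(\tilde R)+O_P(\log n/n). \tag{7}
$$
*The estimator $\hat\theta^{\mathrm{SSP}}$ is semiparametrically efficient, with limit law $\mathcal N(0,\mathbf V^{\mathrm{ML}})$.*

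We prove this in the Appendix. No further regularity conditions are needed.

One may instead attach the ordinary correlation $\rho_{ij}$ to the edge $(i,j\mid v)$, as in Example 4.1 of [7]. Given the lower levels, $\rho_{ij|v}$ is an increasing affine function of $\rho_{ij}$. The fitted copula is therefore the same, and the theorem carries over by a smooth change of parameters.

## 4. Examples

**Example 4.1.** For the three-dimensional Gaussian copula, (7) shows that the SSP estimator of $\rho_{ij}$ has the influence function of a sample correlation, namely $Z_iZ_j-\rho_{ij}(Z_i^2+Z_j^2)/2$. By the formula for Gaussian fourth moments, its asymptotic variance is $(1-\rho_{ij}^2)^2$, and the asymptotic covariance of $\hat\rho_{12}$ and $\hat\rho_{23}$ is
$$
\rho_{13}(1-\rho_{12}^2)(1-\rho_{23}^2)-\tfrac12\rho_{12}\rho_{23}\det R.
$$
The other entries follow by permuting indices. This recovers the matrix that Appendix A.3 of [7] computes from $\mathcal J$, $\mathcal K$ and $\mathbf B$.

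**Example 4.2.** As printed, Condition 1 of [7] bounds $|\partial_ig|$ by an integrable product of u-shaped functions. Each factor is bounded away from zero, so the factor in $u_i$ is integrable. Hence $g$ is bounded in $u_i$ when the other coordinates are fixed.

A ground level Gaussian score is a quadratic polynomial in the $\Phi^{-1}(u_j)$, and does not have this property. This is why we state Theorem 2 without that assumption. Our Condition 1 does cover Gaussian vines. One may take $G_i(\mathbf u)=c\,\delta(u_i)^{-1}\sum_j\delta(u_j)^{-1/4}$, since Hölder's inequality gives
$$
\mathrm E\,\delta(U_i)^{-1/2}\delta(U_j)^{-1/4}\le\int_0^1\delta(u)^{-3/4}\,du<\infty.
$$

## 5. Concluding remarks

Each proof turns on one elementary estimate. For asymptotic normality it is the binomial bound (4), which controls the boundary without any maximal inequality for the empirical process. For efficiency it is inequality (8) below, which shows that a Gaussian pair-copula fit is nearly a sample correlation whenever its inputs are nearly standardised.

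Neither argument depends on the shape of the vine, so D-vines and C-vines need no separate treatment. Theorem 2 does use that every edge has its own free parameter, as does the proof in [7]. For structured correlation matrices, even the full pseudo-likelihood estimator can be inefficient (Segers et al. [12]).

## Appendix

### A.1. The Gaussian vine recursion

The first step is deterministic.

**Lemma 3.** *There are $\eta,c>0$, depending only on $R_0$ and the vine, with the following property. If $R$ is a correlation matrix and both $R$ and $S$ are within $\eta$ of $R_0$, then the levelwise maximisers exist, and every solution $\hat\theta$ of (1) satisfies*
$$
|\hat\theta-\theta(R)|\le c\,|S-R|.
$$

*Proof.* On the normal scale, a Gaussian pair-copula with parameter $\rho$ has log density
$$
-\tfrac12\log(1-\rho^2)-\frac{\rho^2(x^2+y^2)-2\rho xy}{2(1-\rho^2)}.
$$
It passes $(x-\rho y)/\sqrt{1-\rho^2}$ and $(y-\rho x)/\sqrt{1-\rho^2}$ to the next level. The two inputs of an edge $e$ are thus linear forms $\alpha^T\hat{\mathbf Z}_k$ and $\beta^T\hat{\mathbf Z}_k$, where $\alpha$ and $\beta$ are smooth functions of the parameters at lower levels. Put
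$$
a=a_e(S,\theta)=\tfrac12(\alpha^TS\alpha+\beta^TS\beta),\qquad b=b_e(S,\theta)=\alpha^TS\beta.
$$
The average log-likelihood of the edge is
$$
L(\rho)=a-\frac{a-b\rho}{1-\rho^2}-\tfrac12\log(1-\rho^2),
$$
and its equation in (1) is $L'(\rho)=0$. This is the familiar cubic for a normal correlation with known variances, which we arrange as
$$
(1-\rho^2)^2L'(\rho)=(1+\rho^2)(b-\rho)+2\rho(1-a).
$$
Since $2|\rho|\le1+\rho^2$, every root satisfies
$$
|\rho-b|\le|1-a|. \tag{8}
$$

If $\mathbf Z\sim\mathcal N_d(0,R)$ and the lower levels have parameters $\theta(R)$, then $\alpha^T\mathbf Z$ and $\beta^T\mathbf Z$ are the standardised residuals of $Z_i$ and $Z_j$ given $\mathbf Z_v$, where $e=(i,j\mid v)$. Consequently,
$$
a_e(R,\theta(R))=1,\qquad b_e(R,\theta(R))=\theta_e(R). \tag{9}
$$

Let $\varepsilon=|S-R|$. Suppose that the estimates below the level of $e$ are within $O(\varepsilon)$ of the corresponding entries of $\theta(R)$; at the ground level there is nothing to assume. For small $\eta$, all arguments lie in a fixed neighbourhood on which $a_e$ and $b_e$ are Lipschitz. By (9),
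$$
a_e(S,\hat\theta)=1+O(\varepsilon),\qquad b_e(S,\hat\theta)=\theta_e(R)+O(\varepsilon).
$$
Then (8) gives $\hat\theta_e=\theta_e(R)+O(\varepsilon)$. Also $|b|<a$ for small $\eta$, so $L(\rho)\to-\infty$ as $\rho\to\pm1$, and a maximiser exists. Induction over the $d-1$ levels completes the proof. ∎

### A.2. Normal scores

**Lemma 4.** *We have $S=\tilde R+O_P(\log n/n)$, uniformly in the true correlation matrix.*

*Proof.* The tail bound $1-\Phi(x)\le\frac12e^{-x^2/2}$, $x\ge0$, gives
$$
\Phi^{-1}(u)^2\le2\log\{1/\delta(u)\},\qquad(\Phi^{-1})'(u)\le2/\delta(u). \tag{10}
$$

The diagonal entries are nonrandom: $S_{ii}=n^{-1}\sum_mf(p_m)$, where $f=(\Phi^{-1})^2$ has integral one. The function $f$ is monotone on each side of $1/2$. By (10), its variation on $[p_1,p_n]$ is $O(\log n)$, and its integral outside this interval is $O(\log n/n)$. Comparing the sum with the integral yields
$$
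S_{11}=\dots=S_{dd}=1+O(\log n/n). \tag{11}
$$

Next, let $\xi_{ik}=\hat Z_{ik}-Z_{ik}$. On $\Omega_M$, (10) bounds $|\xi_{ik}|$ for the observation of rank $m$ by $2M|U_{(m)}-p_m|/\delta(p_m)$. Since
$$
\mathrm E(U_{(m)}-p_m)^2=\frac{p_m(1-p_m)}{n+2}\le\frac{\delta(p_m)}{n+1},
$$
we obtain
$$
\mathrm E\Big[\sum_k\xi_{ik}^2;\ \Omega_M\Big]\le\sum_{m=1}^n\frac{4M^2}{\min(m,n+1-m)}\le8M^2(1+\log n).
$$
By Lemma 1, $\sum_k\xi_{ik}^2=O_P(\log n)$. The law of this sum does not depend on the correlation matrix.

Fix $i\ne j$, let $\rho$ be the true correlation of this pair, and put $Q(x,y)=xy-\rho(x^2+y^2)/2$. Then
$$
Q(\hat Z_{ik},\hat Z_{jk})-Q(Z_{ik},Z_{jk})=(Z_{jk}-\rho Z_{ik})\xi_{ik}+(Z_{ik}-\rho Z_{jk})\xi_{jk}+Q(\xi_{ik},\xi_{jk}).
$$
Sum over $k$. The residuals $Z_{jk}-\rho Z_{ik}$ are independent $\mathcal N(0,1-\rho^2)$ variables. They are also independent of $(Z_{i1},\dots,Z_{in})$, which determines the $\xi_{ik}$. The first sum is therefore conditionally centred normal with variance at most $\sum_k\xi_{ik}^2$, and so is $O_P(\sqrt{\log n})$. The second sum is symmetric to the first. The third is $O_P(\log n)$, because $|Q(x,y)|\le x^2+y^2$.

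Dividing by $n$ and using (11), we find
$$
S_{ij}-\rho=T_{ij}-\tfrac12\rho(T_{ii}+T_{jj})+O_P(\log n/n).
$$
The vector $(T_{ij},T_{ii},T_{jj})$ is within $O_P(n^{-1/2})$ of $(\rho,1,1)$, so Taylor's formula gives
$$
\tilde R_{ij}-\rho=T_{ij}-\tfrac12\rho(T_{ii}+T_{jj})+O_P(1/n).
$$
All these bounds are uniform in $\rho$, and subtraction proves the lemma. ∎

### A.3. Proof of Theorem 2

*Expansion and regularity.* Allow the true correlation matrix to be any sequence $R_n\to R_0$, and the margins to vary arbitrarily with $n$. Both $\tilde R$ and, by Lemma 4, $S$ converge in probability to $R_0$. Lemma 3 with $R=\tilde R$, followed by Lemma 4, gives existence and (7).

Now $T$ is distributed as $R_n^{1/2}T^0R_n^{1/2}$, where $T^0$ is the second moment matrix of $n$ independent standard normal vectors. The limit law of $\sqrt n(T-R_n)$ therefore depends only on $R_0$. Since $T\mapsto\theta(\tilde R)$ is continuously differentiable, the delta method and (7) give
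$$
\sqrt n\{\hat\theta^{\mathrm{SSP}}-\theta(R_n)\}\xrightarrow{d}\mathcal N(0,\mathbf V^{\mathrm{ML}})
$$
along every such sequence. In particular, $\hat\theta^{\mathrm{SSP}}$ is regular.

*Lower bound.* We use the parametric convolution theorem (van der Vaart [15], Theorem 8.8). It concerns a model that is differentiable in quadratic mean, with nonsingular information $\mathcal I$, and a differentiable function of its parameter, with Jacobian $\dot\theta$. It states that the limit law of any regular estimator of this function is the convolution of $\mathcal N(0,\dot\theta\,\mathcal I^{-1}\dot\theta^T)$ with a probability measure.

Keep the true margins $F_i$ fixed, and consider the submodel
$$
X_i=F_i^{-1}\{\Phi(Y_i)\},\qquad\mathbf Y\sim\mathcal N_d(0,\Sigma),\qquad\Sigma\text{ positive definite}.
$$
It contains the true distribution at $\Sigma=R_0$. Each member has absolutely continuous margins and a Gaussian copula with the correlation matrix of $\Sigma$. Within this submodel, $\mathbf Y$ is a known function of $\mathbf X$, so the experiment is the centred normal model.

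That model is a regular exponential family with mean parameter $\Sigma$. Its sample second moment matrix, which at $\Sigma=R_0$ is $T$, has covariance $\mathcal I^{-1}/n$. Hence $\dot\theta\,\mathcal I^{-1}\dot\theta^T=\mathbf V^{\mathrm{ML}}$.

An estimator that is regular with unknown margins is regular in this submodel, so its limit law has $\mathcal N(0,\mathbf V^{\mathrm{ML}})$ as a convolution factor. The SSP estimator is regular and has exactly this limit law. It is therefore semiparametrically efficient. ∎
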